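\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref, enumerate, mathtools}
\usepackage[margin=1in, includeheadfoot]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\pol}{pol}

\begin{document}

\title[Incongruences on quadratic progressions]{Incongruences for modular forms\\ on quadratic progressions}
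\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}

Garthwaite and Jameson showed that if one coefficient of a weakly holomorphic modular form is prime to $\ell$, then a whole square class of arithmetic progressions is free of congruences modulo $\ell$. In half-integral weight, we prove that such a coefficient in the principal part excludes congruences on much thinner sets, namely on every quadratic progression $(Dx^2-B)/24$ in its square class. The prime and the level are arbitrary. We also determine exactly which square classes have this property. This extends a theorem of Ono and Swaminathan on the parity of $p(n)$, and it applies to generalized Frobenius partitions and to the mock theta functions $f(q)$ and $\omega(q)$.

\section{Introduction and statement of results}\label{intro}

Write $p(n)$ for the number of partitions of $n$. Ramanujan found that $p(5n+4)$, $p(7n+5)$ and $p(11n+6)$ are always divisible by $5$, $7$ and $11$, respectively. For a prime $\ell\geq5$, S. Ahlgren and K. Ono \cite{AO} showed that every residue class $t$ modulo $\ell$ with $\leg{1-24t}{\ell}\neq1$ contains an arithmetic progression on which $\ell\mid p(n)$. C.-S. Radu \cite{Radu12, Radu13} proved that the other classes contain no such progression, and that there is none at all for $\ell=2,3$.

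Results of the latter kind hold for many modular forms \cite{AK, Andersen}. For $B\in\Z$, $k\in\frac12\Z$ and $N\in\Z^+$, put
\[\mathcal{S}(B,k,N,\chi):=\{\eta^B(\tau)F(\tau): F\in M_k^!(\Gamma_0(N),\chi)\},\]
where $\eta$ is Dedekind's function and $M^!_k$ denotes weakly holomorphic forms. An element of this space has weight $k+B/2$ and an expansion $f(\tau)=q^{B/24}\sum a(n)q^n$ in $q:=e^{2\pi i\tau}$. For $x$ prime to $6$, define
\[t[x]:=tx^2+B\frac{x^2-1}{24},\qquad\text{so that}\qquad 24\,t[x]+B=(24t+B)x^2.\]
S. Garthwaite and M. Jameson \cite[Theorem 1]{GJ} proved the following. If $a(t_0)$ is the first nonzero coefficient in its class modulo $m$ and $\ell\nmid a(t_0)$, then $\sum a(mn+t)q^n\not\equiv0\pmod\ell$ whenever
\begin{equation}\label{GJrel}
t\equiv t_0[d]\pmod m\quad\text{for some $d$ prime to $6Nm$.}
\end{equation}
More is now known about arithmetic progressions. M. Raum \cite{RaumI, RaumII}, extending \cite{Radu12}, showed that a congruence on $mn+t$ spreads to all of the progressions $mn+t[d]$, and he studied the maximal progressions that carry congruences. Further nonexistence theorems appear in \cite{ABR, Wang}.

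In particular, a congruence on $mn+t$ forces infinitely many \emph{quadratic congruences}: for each $t'\equiv t\pmod m$, it gives $a(t'[x])\equiv0\pmod\ell$ for all $x$ prime to $6Nm$. Each of these concerns only $O(\sqrt X)$ of the indices up to $X$, and the results above do not rule out any one of them. The best result in this direction is due to Ono and A. Swaminathan \cite{OS}. Settling a conjecture from \cite{Ono10}, they proved that for squarefree $D\equiv23\pmod{24}$, the numbers $p((Dx^2+1)/24)$ with $\gcd(x,6)=1$ take both parities infinitely often. They also gave a criterion, under several geometric hypotheses, for the exponents of other Borcherds products to be nonconstant modulo $2$.

We treat all primes and all forms of half-integral weight. For integers $t,t'$ with $24t+B$ and $24t'+B$ nonzero, write
\[t\sim t'\quad\Longleftrightarrow\quad \frac{24t+B}{24t'+B}\in\Z_p^{\times2}\ \text{ for every prime }p\mid 6N\ell.\]
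Condition \eqref{GJrel} implies $t\sim t_0$ as soon as $N\ell(24t_0+B)$ divides $m$.

\begin{theorem}\label{mainthm}
Let $\ell$ be any prime. Let $f=q^{B/24}\sum a(n)q^n\in\mathcal S(B,k,N,\chi)$ have rational $\ell$-integral coefficients and weight $k+B/2\notin\Z$. Suppose that
\[\ell\nmid a(t_0)\qquad\text{and}\qquad 24t_0+B<0.\]
Then for every $t\sim t_0$ with $24t+B>0$, every $m\in\Z^+$ and every $\delta\in\Z$, we have
\begin{equation}\label{count}
\#\{1\leq x\leq X:\ \gcd(x,6m)=1,\ \ a(t[x])\not\equiv\delta \!\!\pmod\ell\}\gg\frac{\sqrt X}{\log X}
\end{equation}
for large $X$. The implied constant depends on $f$, $\ell$, $t$ and $m$.
\end{theorem}

Nothing is assumed about $a(t)$, and $24t+B$ need not be squarefree. For $\ell=2$ the weight may also be an integer, since one can multiply $f$ by $\theta(\tau):=\sum_{n\in\Z}q^{n^2}\equiv1\pmod2$.

\begin{example}\label{partitions}
Take $f=1/\eta$ and $t_0=0$, and let $D\equiv23\pmod{24}$ be any positive integer. Suppose that $\ell\in\{2,3\}$ or that $\leg{-D}{\ell}=1$. Then for all $m$ and $\delta$,
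\[p\left(\frac{Dx^2+1}{24}\right)\not\equiv\delta\pmod\ell\]
for $\gg\sqrt X/\log X$ integers $x\leq X$ prime to $6m$. For $\ell\geq5$, this fails for some $D$ with $\leg{-D}{\ell}=0$ and for some $D$ with $\leg{-D}{\ell}=-1$, by the congruences of \cite{AO}.
\end{example}

Theorem \ref{mainthm} follows from an exact criterion. For an equivalence class $\cC$ of $\sim$, the series
\[F_\cC(\tau):=\sum_{n\in\cC}a(n)q^{24n+B}\]
is again a weakly holomorphic modular form. We call $\cC$ \emph{polar} if $F_\cC$ keeps a pole modulo $\ell$ at some cusp whose denominator is divisible by the $\ell$-part of the level (see Section \ref{poles}). The class of $t_0$ in Theorem \ref{mainthm} is polar because of the cusp $\infty$.

\begin{theorem}\label{dichotomy}
Let $\ell$ be prime, let $f\in\mathcal S(B,k,N,\chi)$ have rational $\ell$-integral coefficients and weight $k+B/2\notin\Z$, and let $\cC$ be any class.
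\begin{enumerate}[\upshape(1)]
\item If $\cC$ is polar, then \eqref{count} holds for all $t\in\cC$ with $24t+B>0$ and all $m$ and $\delta$.
\item If $\cC$ is not polar, then $\ell\mid a(n)$ throughout some arithmetic progression contained in $\cC$. There are also $m\in\Z^+$ and $t\in\cC$ with $24t+B>0$ such that $\ell\mid a(t[x])$ for all $x$ prime to $6m$.
\item If $\cC$ is not polar, $t_0\in\cC$, $\ell\nmid a(t_0)$ and $\gcd(d,6m)=1$, then $\ell\nmid a(t_0[x])$ for infinitely many $x\equiv d\pmod{24m}$.
\end{enumerate}
\end{theorem}

The indices in part (3) lie in the progression \eqref{GJrel} itself. Parts (1) and (3) together show that if $24t+B>0$ and one of the numbers $a(t[x])$ is prime to $\ell$, then infinitely many are. The need for a statement of this type at general level is pointed out in \cite{OS}.

In integral weight we obtain incongruences on the values of binary quadratic forms.

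\begin{corollary}\label{integral}
Keep the hypotheses of Theorem \ref{mainthm}, but let $k+B/2\in\Z$. Let $E$ and $D=24t+B$ be positive integers with $D/(24t_0+B)\in\Z_p^{\times2}$ for all $p\mid6NE\ell$. Then $\ell\nmid a(n)$ for infinitely many $n$ such that $24n+B$ has the form $Dx^2-Ey^2$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{mainthm} to $f(\tau)\theta(6^{2j}E\tau/24)$ with $j$ large. Its coefficient of index $t_0$ is $a(t_0)$. Its coefficient of index $t[x]$ is a sum of terms $a(n)$ with $24n+B=Dx^2-E(6^jy)^2\neq0$. For a fixed $n$ this equation has $O(\log X)$ solutions with $1\leq x\leq X$, so finitely many $n$ cannot account for \eqref{count} with $\delta=0$.
\end{proof}

Our proof borrows two main ideas. The use of Borcherds products to study quadratic progressions is due to Ono \cite{Ono10}. Keeping their CM poles apart modulo $\ell$ by the uniqueness of canonical lifts, together with a comparison to an Eisenstein series, is due to Ono and Swaminathan \cite{OS}. Meromorphic forms with CM poles are also used in \cite{Wang} to exclude congruences modulo large primes, and in \cite{Newman} for the progression $(23x^2+1)/24$. What we add is a way to attach a suitable differential to an arbitrary $f$, even when a high power of $\ell$ divides the level, and the counting argument for \eqref{count}.

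Section \ref{prelim} collects the tools, and Section \ref{proofs} proves the two theorems. Generalized Frobenius partitions are treated in Section \ref{gfp} and mock theta functions in Section \ref{mock}. Section \ref{conc} describes what remains open.

\section{Preliminaries}\label{prelim}

Put $e(z):=e^{2\pi iz}$ and $T:=\smat1101$, and let $M_\ell$ be the largest power of $\ell$ dividing an integer $M$. Fix a valuation ring $\cO$ of $\overline\Q\subset\CC$ whose maximal ideal $\fl$ contains $\ell$. Congruences are modulo $\fl$ unless a modulus is shown, and \emph{unit} means unit of $\cO$. A series is \emph{integral} if its coefficients lie in $\cO$ and in a number field. The entries of a matrix $\gamma\in\SL_2(\Z)$ are called $a,b,c,d$.

\subsection{Poles modulo $\ell$}\label{poles}
See \cite{Shimura, Ono04} for forms of half-integral weight. For $\kappa\in\frac12+\Z$ and $4\mid N$, a function $F=\sum A(n)q^n$ lies in $M^!_\kappa(\Gamma_0(N),\chi)$ exactly when $F/\theta^{2\kappa}\in M_0^!(\Gamma_0(N),\chi)$. Its dissections are
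\begin{equation}\label{dissect}
F_{M,r}(\tau):=\sum_{n\equiv r\ (M)}A(n)q^{n/M}=\frac1M\sum_{j\bmod M}e(-jr/M)F\left(\frac{\tau+j}M\right).
\end{equation}

Let $D\neq0$, and let $S$ be a finite set of primes containing those that divide $N$. Write $F^{S,D}$ for the sum of the terms $A(n)q^n$ with $n/D\in\Z_p^{\times2}$ for all $p\in S$. If $g$ is the $S$-part of $D$, this series is obtained by applying $U(g)$, taking a linear combination of twists by real characters, and applying $V(g)$. Hence $F^{S,D}\in M_\kappa^!(\Gamma_0(N_1),\chi)$ for some $N_1$ whose set of prime factors is $S$. The series $F_\cC$ arises in this way from $f(24\tau)$, which has level $576N$, with $S$ the set of primes dividing $6N\ell$.

Set $F|\gamma:=(c\tau+d)^{-\kappa}F(\gamma\tau)$, with a choice of square root understood. A weakly holomorphic form $F$ on a congruence subgroup will be said to have \emph{level $M$} if each $\gamma\in\Gamma(M)$ multiplies it by a root of unity. Up to roots of unity, the coefficients of $F|\gamma$ then depend only on the first column of $\gamma$ modulo $M$. We need the $q$-expansion principle in the following form.

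\begin{theorem}[{\cite[VII, Corollaire 3.12]{DR}, \cite[Section 2]{ABR}}]\label{qexp}
Let $F$ be integral of level $M$, and let $\gamma\in\Gamma_0(M_\ell)$. Then $F|\gamma$ is integral, and $F|\gamma\equiv0$ if and only if $F\equiv0$.
\end{theorem}

This reduces to the case of holomorphic forms of integral weight on multiplying by a power of $\eta$, because $\Gamma_0(M_\ell)=\Gamma(M)\Gamma_0(\ell^J)$ whenever $M_\ell\mid\ell^J$.

For such $F$, let $\pol(F)$ be the largest $\mu>0$ for which $q^{-\mu}$ has a unit coefficient in $F|\gamma$ for some $\gamma\in\Gamma_0(M_\ell)$. Put $\pol(F):=0$ if there is no such $\mu$. By the identity just used, this does not depend on $M$, and we may restrict to $\gamma\in\Gamma_0(\ell^J)$ for any large $J$. A class $\cC$ is \emph{polar} if $\pol(F_\cC)>0$.

Let $\alpha=\smat{a_0}{b_0}0{d_0}$ be an integer matrix with $a_0,d_0>0$, let $\gamma\in\SL_2(\Z)$, and put $g:=\gcd(a_0a+b_0c,\,d_0c)$. Then $\alpha\gamma=\gamma'\smat{g}{*}{0}{a_0d_0/g}$, where $\gamma'\in\SL_2(\Z)$ has first column $((a_0a+b_0c)/g,\ d_0c/g)$. Therefore
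\begin{equation}\label{move}
F(\alpha\tau)|\gamma=\zeta\,(g/a_0)^\kappa\,(F|\gamma')\left(\frac{g^2}{a_0d_0}\tau+y\right)
\end{equation}
for a root of unity $\zeta$ and some $y\in\Q$. The number $g/a_0$ is a unit if $\ell\nmid a_0d_0$, and also if $c$ is divisible by a higher power of $\ell$ than $a_0$ is.

Part (2) of the next lemma is a version of the leading term argument of \cite{Radu12, AK}.

\begin{lemma}\label{keep}
Let $F=\sum_{n\in\Z}A(n)q^n$ be integral of level $N$, where $\ell\mid N$.
\begin{enumerate}[\upshape(1)]
\item We have $\pol(F(\alpha\tau))>0$ if and only if $\pol(F)>0$.
\item Let $\gcd(W,N)=1$, and let $F^*$ be the part of $F$ supported on a nonempty set of classes modulo $W$. If $\pol(F)>0$, then $\pol(F^*)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\pol(F)=0$, then \eqref{move} with $\gamma\in\Gamma_0(\ell^J)$ and $J$ large gives $\pol(F(\alpha\tau))=0$. The converse follows by using the adjugate of $\alpha$.

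For (2), let $r$ be one of the classes. Then $F_{W,r}=F^*_{W,r}$ is an $\cO$-linear combination of the forms $F^*((\tau+j)/W)$. By (1), it is enough to show that $\pol(F_{W,r})>0$. Suppose $\mu=\pol(F)$ is attained at a matrix with first column $(a_1,c_1)$. Changing this column modulo $N$, we may assume $\gcd(c_1,W)=1$. Let $\gamma$ have first column $(Wa_1,c_1)$, and apply \eqref{move} to each term of \eqref{dissect}. Here $g=\gcd(j,W)$. So the term $j=0$ contributes a unit to the coefficient of $q^{-\mu W}$ in $F_{W,r}|\gamma$, and the other terms contribute elements of $\fl$.
\end{proof}

\subsection{Borcherds products}
Let $(\Lambda,Q)$ be an even lattice of signature $(b^+,b^-)$ with dual $\Lambda'$. The Weil representation of the metaplectic cover of $\SL_2(\Z)$ on $\CC[\Lambda'/\Lambda]$ is given by
\[\rho(T)\be_\lambda=e(Q(\lambda))\be_\lambda,\qquad
\rho\smat0{-1}10\be_\lambda=\frac{e((b^--b^+)/8)}{\sqrt{|\Lambda'/\Lambda|}}\sum_{\lambda'}e(-(\lambda,\lambda'))\be_{\lambda'}.\]
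It depends only on the quadratic module $\Lambda'/\Lambda$, and orthogonal sums correspond to tensor products. If $cQ$ vanishes modulo $1$ on the module, then
\begin{equation}\label{monomial}
\rho(\gamma)\be_\lambda=\nu(\gamma)\,e(bdQ(\lambda))\,\be_{d\lambda}
\end{equation}
for a root of unity $\nu(\gamma)$ independent of $\lambda$ (see \cite{Stromberg}). When $b^+-b^-=1$, we set $h\|\gamma:=(c\tau+d)^{-1/2}\rho(\gamma)^{-1}h(\gamma\tau)$ for vector-valued $h$. The choice of square root cancels, so this is an action of $\SL_2(\Z)$.

For $M=4L$, we use the lattice of signature $(2,1)$ given by
\begin{equation}\label{lattice}
\Lambda:=M\Z\times2L\Z\times M\Z,\qquad Q(u,r,w):=\frac{r^2-uw}{M},\qquad\Lambda'=\Z^3.
\end{equation}
If $\lambda=(u,r,w)$ has $Q(\lambda)<0$, let $z_\lambda$ be the root of $uz^2-rz+w/4$ in the upper half plane.

\begin{proposition}\label{borcherds}
Let $\bF=\sum\bF_\lambda\be_\lambda$ be weakly holomorphic and invariant under the action $\|$ for $\Lambda$. For $\lambda\in\Z^3$, let $C(\lambda)$ be the coefficient of $q^{Q(\lambda)}$ in $\bF_\lambda$, and assume $C(0)=0$. Then for some constant $\varrho$,
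\[H(z):=\varrho+\frac1L\sum_{x,n\geq1}\ \sum_{w\bmod M}x\,C(0,x,w)\,e(-nw/M)\,e(xnz/L)\]
is the expansion of a meromorphic form of weight $2$ on $\Gamma(4M)$ that is holomorphic at the cusps. Its poles are simple and lie among the points $z_\lambda$. For primitive $\lambda$, the residue of $2\pi iH(z)\,dz$ at $z_\lambda$ is $-\sum_{y\geq1}C(y\lambda)$.
\end{proposition}

\begin{proof}
First let $\bF$ have integer coefficients, with $C(0)$ arbitrary. Parametrize the symmetric domain by the isotropic vectors $(1,2z,4z^2)$. The group $\Gamma(4M)$ then acts by integer matrices congruent to the identity modulo $M$, so it preserves $\Lambda$ and fixes $\Lambda'/\Lambda$. Borcherds' theorem \cite[Theorem 13.3]{Borcherds} gives a meromorphic form $\Psi$ on this group, of weight $C(0)$ and with a multiplier system, whose only zeros and poles have order $\sum_{y\geq1}C(y\lambda)$ at the points $z_\lambda$. It has a product expansion at each cusp. For the cusp vector $(0,0,-M)$ and the dual vector $(1,0,0)$, this is a constant times
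\[e(-\varrho z)\prod_{x\geq1}\ \prod_{w\bmod M}\bigl(1-e(xz/L-w/M)\bigr)^{C(0,x,w)}.\]
Thus $-\frac1{2\pi i}\Psi'/\Psi+\frac{C(0)}{12}E_2$ is modular of weight $2$. By McGraw's theorem \cite{McGraw}, every $\bF$ is a complex linear combination of forms with integer coefficients. The result follows by linearity, the multiples of $E_2$ cancelling when $C(0)=0$.
\end{proof}

\subsection{Reduction of CM points}
Suppose that $\ell\mid M=4L$, and put $u_0:=(4M)_\ell$. For a CM point $z$, the curve $E_z=\CC/(\Z+z\Z)$ has a model over $\cO$ with good reduction. Call $z$ \emph{admissible} if the reduction is ordinary and the torsion point $1/u_0$ reduces to the origin. Call $z$ \emph{canonical} if the discriminant of $\mathrm{End}(E_z)$ lies in $\Z_\ell^{\times2}$. The following lemma adapts \cite[Section 3]{OS}.

\begin{lemma}\label{residue}
Let $H$ be a meromorphic form of weight $2$ on $\Gamma(4M)$ whose poles are simple and lie at CM points, and suppose $H(z+1)=\zeta H(z)$ with $\zeta^L=1$. Assume that the expansion of $H$ at $\infty$ is integral, that $H\equiv0$, and that every admissible pole is canonical. Then the residue of $2\pi iH(z)\,dz$ at each admissible point lies in $\fl$.
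\end{lemma}

\begin{proof}
Let $Y$ be the moduli scheme over $\Z_{(\ell)}$ of elliptic curves $E$ with an embedding $\mu_{4M}\hookrightarrow E$. It is a smooth affine curve with geometrically irreducible fibres and complex points $Y_1(4M)$, and the expansion at $\infty$ detects vanishing on either fibre \cite[Sections 9.3 and 12.3]{DI}. A CM point extends to a point of $Y(\cO)$ exactly when it is admissible, since the connected part of $E[u_0]$ for an ordinary curve $E$ over $\cO$ is isomorphic to $\mu_{u_0}$.

Distinct points of $Y$ that are admissible and canonical have distinct reductions. Indeed, $\mathrm{End}(E_z)\otimes\Z_\ell\cong\Z_\ell\times\Z_\ell$ splits the connected--\'etale sequence of $E_z[\ell^\infty]$, so $E_z$ is the Serre--Tate canonical lift of its reduction. An isomorphism between the reductions of two such curves therefore lifts \cite[Theorem 2.1]{Katz}. Moreover, an embedding of $\mu_{4M}$ is determined by its reduction.

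The form $H^L$ is modular on $\Gamma_1(4M)$, so $\omega:=(2\pi iH(z)\,dz)^{\otimes L}$ is a rational section of $(\Omega^1_Y)^{\otimes L}$. Let $K$ be a number field over which $\omega$ and its poles are defined. We work over the discrete valuation ring $\cO\cap K$, with uniformizer $\varpi$. Write $\omega=\varpi^j\omega_1/g$, where $\omega_1$ and $g$ are regular on $Y$ and nonzero on the special fibre. Their expansions are integral and nonzero modulo $\varpi$, so $H\equiv0$ forces $j\geq1$.

Let $P$ be an admissible pole, and let $v$ be a local equation for the section $P$ at its reduction $\overline P$. No other pole reduces to $\overline P$. Hence the function $v^L\omega/(\varpi\,dv^{\otimes L})$ has no polar divisor through $\overline P$, and it is regular there because $Y$ is normal. Its value at $P$ is the $L$th power of the residue divided by $\varpi$. So the residue lies in $\fl$.
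\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{dichotomy}}\label{proofs}

As noted above, it suffices to prove Theorem \ref{dichotomy}. Until Section \ref{nonpolar}, we assume that $\cC$ is polar, and we fix $m$, $\delta$ and $t\in\cC$ with $D:=24t+B>0$.

\subsection{Reduction to weight $1/2$}
Let $S$ be the set of primes dividing $6N\ell mD$. By Lemma \ref{keep}(2), we have $\pol(F_\cC^{S,D})>0$. All exponents of this form are multiples of $D$, so applying $U(D)$ amounts to replacing $\tau$ by $\tau/D$. By Lemma \ref{keep}(1), the pole survives this step.

Next we change the weight. The form $\Delta(\ell\tau)/\Delta(\tau)^\ell$, where $\Delta=\eta^{24}$, has negative weight and is congruent to $1$. There is also a form of weight $1$ congruent to $1$. For $\ell=2$ take $\theta^2$. For odd $\ell$ take the Eisenstein series
\[1-\frac{2}{B_{1,\varepsilon}}\sum_{n\geq1}\sum_{j\mid n}\varepsilon(j)q^n,\]
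where $\varepsilon$ is the character modulo $\ell$ with $j\varepsilon(j)\equiv1$ for $\ell\nmid j$, so that $\ell B_{1,\varepsilon}\equiv-1$. These forms transform with a character under $\Gamma_0(\ell)$ or, if $\ell=2$, under $\Gamma_0(4)$. Multiplying by them therefore does not change $\pol$.

We thus obtain an integral form $F=\sum A(n)q^n\in M^!_{1/2}(\Gamma_0(R),\psi)$, where the set of prime factors of $R$ is $S$, such that
\begin{enumerate}[\upshape(F1)]
\item $\pol(F)>0$;
\item $A(n)\equiv0$ unless $n\in\Z_p^{\times2}$ for all $p\mid R$;
\item $A(x^2)\equiv a(t[x])$ for all $x$ prime to $R$.
\end{enumerate}
The character $\psi$ is even, since $F/\theta$ is nonzero of weight $0$. For a large integer $J$, put
\[L:=R^J,\qquad M:=4L,\qquad M':=M/M_\ell,\qquad u_0:=(4M)_\ell,\qquad\gamma_0:=\smat10{u_0}1.\]

Let $\rho$ be the Weil representation of $\Z/2L\Z$ with $Q(r)=r^2/M$. The vector with components $\theta_r:=\sum_{x\equiv r\,(2L)}q^{x^2/M}$ is invariant under $\|$. By \eqref{monomial}, this means that $\theta_r|\gamma=\nu(\gamma)\theta_{ar}$ when $M$ divides $b$ and $c$. We claim that for these $\gamma$,
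\begin{equation}\label{diamond}
F_{M,r}|\gamma=\psi(d)\nu(\gamma)F_{M,a^2r}.
\end{equation}
Indeed, $\theta((\tau+j)/M)=\sum_re(jr^2/M)\theta_r$ is sent to $\nu(\gamma)\theta((\tau+jd^2)/M)$. Also $\smat1j0M\gamma=\gamma'\smat1{jd^2}0M$, where $\gamma'\in\Gamma_0(M)$ has lower right entry congruent to $d$ modulo $M$. Hence $(F/\theta)((\tau+j)/M)$ is sent to $\psi(d)(F/\theta)((\tau+jd^2)/M)$. Multiplying these and using \eqref{dissect} gives \eqref{diamond}.

These matrices and $T$ generate $\Gamma_0(M)$. So the forms $F_{M,r}$ have level $M$, and $\Gamma_0(M)$ permutes them up to roots of unity. Let $\mu:=\max_r\pol(F_{M,r})$.

\begin{lemma}\label{dominant}
If $J$ is large enough, then $\mu>0$, and there is a $\beta$ prime to $M$ such that $q^{-\mu}$ has a unit coefficient in $F_{M,\beta^2}|\gamma_0$.
\end{lemma}

\begin{proof}
Suppose $\pol(F)$ is attained at a matrix with first column $(a_1,c_1)$. Changing this column modulo $R$, we may assume that $M_\ell^2\mid c_1$ and $\gcd(c_1,M')\mid R$. Put $g_1:=\gcd(c_1,M)\leq M_\ell R$, and let $\gamma\in\Gamma_0(M_\ell)$ have first column $(Ma_1/g_1,c_1/g_1)$. In \eqref{move} for $F(\tau/M)|\gamma$, we have $g=M/g_1\geq M'/R$, and $\gamma'$ has first column $(a_1,c_1)$. Since $F(\tau/M)=\sum_rF_{M,r}$, this gives
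\[\mu\geq\frac{\pol(F)}{R^2}\cdot\frac{M'^2}{M}.\]

Now choose $P$ such that no expansion of $F$ at a cusp has an exponent below $-P$. Suppose $\gamma\in\Gamma_0(M_\ell)$ and $\gcd(c,M')>1$. In \eqref{move} for $F((\tau+j)/M)|\gamma$, the number $g$ divides $M$ and is prime to $c$, so $g\leq M'/2^J$. Thus no exponent of $F_{M,r}|\gamma$ lies below $-4^{-J}PM'^2/M$.

For large $J$, it follows that $\mu$ is attained at some $\gamma\in\Gamma_0(M_\ell)$ with $\gcd(c,M')=1$. Comparing bottom rows in $\mathbb P^1(\Z/M\Z)$ shows that $\gamma\in\Gamma_0(M)\gamma_0T^j$ for some $j$. So $\mu$ is attained by some $F_{M,r}|\gamma_0$. Then $F_{M,r}\not\equiv0$ by Theorem \ref{qexp}, and (F2) shows that $r$ is the square of an invertible class modulo $M$.
\end{proof}

\subsection{A form with CM poles}
Fix $J$ as in Lemma \ref{dominant}. For any $\beta$ prime to $L$, set
\[h_\beta:=\sum_{\substack{r\bmod 2L\\ r\equiv\beta\ (L)}}F_{M,r^2}\,\be_r.\]
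This is invariant under $T$, so \eqref{monomial} and \eqref{diamond} give
\begin{equation}\label{hbeta}
h_\beta\|\gamma=\psi(d)\,h_{a\beta}\qquad\text{for }\gamma\in\Gamma_0(M).
\end{equation}

The Weil representation of the lattice \eqref{lattice} is $\rho\otimes\rho_0$, where $\rho_0$ belongs to $(\Z/M\Z)^2$ with $Q(u,w)=-uw/M$. The vectors $\mathbf f_{(u,d)}:=\sum_{w\bmod M}e(dw/M)\be_{(u,w)}$ satisfy
\[\rho_0(T)^{-1}\mathbf f_{(u,d)}=\mathbf f_{(u,u+d)},\qquad\rho_0\smat0{-1}10^{-1}\mathbf f_{(u,d)}=\mathbf f_{(d,-u)}.\]
Hence $\rho_0(\gamma)^{-1}\mathbf f_{(u,d)}=\mathbf f_{(u,d)\gamma}$ for all $\gamma$. It follows that the induced form (compare \cite{Bruinier})
\[\bF:=\frac14\sum_{\gamma\in\Gamma_1(M)\backslash\SL_2(\Z)}(h_\beta\|\gamma)\otimes\mathbf f_{(0,1)\gamma}\]
is invariant under $\SL_2(\Z)$. If $\gamma_{u,d}$ denotes a matrix with bottom row $(u,d)$ modulo $M$, then
\begin{equation}\label{components}
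\bF_{(u,r,w)}=\frac14\sum_{\substack{d\bmod M\\ \gcd(u,d,M)=1}}e(dw/M)\,(h_\beta\|\gamma_{u,d})_r.
\end{equation}

By \eqref{hbeta}, the component $(h_\beta\|\gamma_{0,d})_r$ equals $\psi(d)F_{M,r^2}$ if $dr\equiv\beta\pmod L$, and it vanishes otherwise. In particular $C(0)=0$, and Proposition \ref{borcherds} yields the form $\varrho+H_\beta$, where
\begin{equation}\label{Hbeta}
H_\beta(z):=\sum_{\substack{x,n\geq1\\ xn\equiv\beta\ (L)}}x\,A(x^2)\,\psi(n)\,e(xnz/L).
\end{equation}
Since $H_\beta(z+1)=e(\beta/L)H_\beta(z)$, the constant $(1-e(\beta/L))\varrho$ is modular of weight $2$. Thus $\varrho=0$.

Let $\mathcal E_\beta$ be the series \eqref{Hbeta} with $A(x^2)$ replaced by $1$. It is a holomorphic form of weight $2$ on $\Gamma(L)$. To see this, take $x',n'$ prime to $L$. By the Fourier expansion of the Weierstrass function of $\Z+z\Z$,
\[\sum_{\substack{x,n\geq1\\(x,n)\equiv\pm(x',n')\ (L)}}x\,e(xnz/L)=\frac1{(2\pi i)^2L}\sum_{j\bmod L}e(-jx'/L)\,\wp\left(\frac{n'z+j}{L}\right),\]
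and $\mathcal E_\beta$ is a linear combination of these series because $\psi$ is even.

The next two lemmas describe the poles of $H_\beta$.

\begin{lemma}\label{support}
Let $\lambda=(u,r,w)$ with $M_\ell\mid u$. Then $\bF_\lambda$ is integral, and its coefficients of exponent below $-\mu$ lie in $\fl$. Moreover, $\bF_\lambda=0$ unless $\ell\nmid r$ and $w/4\in\Z_\ell$. Consequently, every admissible pole of $H_\beta$ is canonical.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma_0(M_\ell)$, and factor $\rho$ according to the $\ell$-part of $\Z/2L\Z$ and its complement. Formula \eqref{monomial} applies to the first factor. The second factor has entries in $\cO$ on all of the metaplectic group, as one sees from the generators. So $\rho(\gamma)$ and its inverse have entries in $\cO$. By Theorem \ref{qexp}, the form $h_\beta\|\gamma$ is then integral, and its coefficients of exponent below $-\mu$ lie in $\fl$. The first factor also shows that
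\begin{equation}\label{ellpart}
(h_\beta\|\gamma)_r=0\quad\text{unless}\quad dr\equiv\beta\pmod{L_\ell}.
\end{equation}
For odd $\ell$, the claims about $\bF_\lambda$ now follow from \eqref{components}.

If $\ell=2$, then $4\mid u$ and $d$ is odd in \eqref{components}. So $(u,d+L)\equiv d_1(u,d)\pmod M$ for some $d_1\equiv1\pmod L$, and \eqref{hbeta} shows that $h_\beta\|\gamma_{u,d}$ depends only on $d$ modulo $L$. Hence \eqref{components} vanishes unless $4\mid w$, in which case $\frac14\sum_{d\bmod M}$ may be replaced by $\sum_{d\bmod L}$. The claims follow again.

Finally, a pole of $H_\beta$ has the form $z=z_\lambda$ with $\bF_\lambda\neq0$. Multiplication by $4uz$ is an endomorphism of $E_z$. If $z$ is admissible, this endomorphism preserves the group generated by $1/u_0$, which consists of all $u_0$-torsion points in the kernel of reduction. This forces $u_0\mid4u$, that is, $M_\ell\mid u$. By what we have shown, the quadratic form $[u,-r,w/4]$ is then primitive over $\Z_\ell$, with discriminant $r^2-uw\in\Z_\ell^{\times2}$. So $z$ is canonical.
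\end{proof}

\begin{lemma}\label{unit}
For some $\beta$ prime to $L$, the differential $2\pi iH_\beta(z)\,dz$ has a unit residue at an admissible point.
\end{lemma}

\begin{proof}
Take $\beta$ from Lemma \ref{dominant}. Since $\rho(\gamma_0)$ is invertible over $\cO$, some component $(h_\beta\|\gamma_0)_r$ has a unit coefficient $\sigma$ at $q^{-\mu}$. By \eqref{ellpart}, we have $r\equiv\beta\pmod{L_\ell}$. Put $n_1:=-M\mu<0$. As $\gamma_0T^{M'}\gamma_0^{-1}\in\Gamma_1(M)$, the form $h_\beta\|\gamma_0$ is invariant under $T^{M'}$. Therefore $n_1$ is an integer and $n_1\equiv r^2\pmod{M_\ell}$.

By Hensel's lemma, we can change $r$ modulo $2L$ so that $w:=(r^2-n_1)/u_0$ is an integer with $w/4\in\Z_\ell$. The vector $\lambda:=(u_0,r,w)$ is primitive, and $Q(\lambda)=-\mu$.

By \eqref{ellpart}, only the terms with $d\equiv1\pmod{L_\ell}$ contribute to $\bF_\lambda$ in \eqref{components}. They are represented by the matrices $\gamma_0T^j$ with $j$ modulo $M'$, for which $d=1+u_0j$. (For $\ell=2$ we use the sum modulo $L$ from the previous proof.) The $j$th term has coefficient
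\[e\bigl((1+u_0j)w/M\bigr)\,e\bigl(j(n_1-r^2)/M\bigr)\,\sigma=e(w/M)\,\sigma\]
at $q^{-\mu}$. So $C(\lambda)$ is $e(w/M)\sigma$ times $M'/4$ if $\ell$ is odd, and times $M'$ if $\ell=2$. In both cases it is a unit. Lemma \ref{support} gives $C(y\lambda)\in\fl$ for $y\geq2$, so the residue at $z_\lambda$ is a unit.

It remains to make $z_\lambda$ admissible. The number $\xi:=u_0z_\lambda=(r+\sqrt{n_1})/2$ has unit trace $r$ and norm $u_0w/4\in\fl$. So exactly one of $\xi$ and $\overline\xi$ lies in $\fl$. The map $\be_r\mapsto\be_{-r}$ commutes with $\rho$ and sends $h_\beta$ to $h_{-\beta}$. We may therefore replace $(\beta,r)$ by $(-\beta,-r)$ above, which replaces $\xi$ by $-\overline\xi$. Hence we may assume that $\overline\xi$ is a unit.

Since $\ell$ splits in $\Q(\sqrt{n_1})$, the curve $E_{z_\lambda}$ has ordinary reduction. The number $\xi$ acts on its $\ell$-divisible group, through $\xi$ on the connected part and through the unit $\overline\xi$ on the \'etale quotient. It kills the point $1/u_0$, because $\xi/u_0=z_\lambda$. So this point lies in the connected part, and $z_\lambda$ is admissible.
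\end{proof}

Suppose that $A(x^2)\equiv\delta$ for all $x\geq1$ prime to $R$. Then $H_\beta-\delta\mathcal E_\beta\equiv0$, while this form has the same poles and residues as $H_\beta$. Lemmas \ref{support} and \ref{unit} now contradict Lemma \ref{residue}. Since $t$, $m$ and $\delta$ were arbitrary, (F3) gives the following.

\begin{proposition}\label{one}
If $\cC$ is polar, then for all $t\in\cC$ with $24t+B>0$ and all $m$ and $\delta$, there is an $x\geq1$ prime to $6m$ with $a(t[x])\not\equiv\delta\pmod\ell$.
\end{proposition}

\subsection{Counting incongruences}
We keep the notation above and now write $q=e(z)$. The series
\[G(q):=\sum_{\beta\in(\Z/L\Z)^\times}(H_\beta-\delta\mathcal E_\beta)(Lz)=\sum_{\gcd(xn,R)=1}x\,\bigl(A(x^2)-\delta\bigr)\psi(n)\,q^{xn}\]
is a meromorphic form of weight $2$ on $\Gamma_1(4ML)$. It is holomorphic at the cusps, its poles are simple and lie at CM points, and $G\not\equiv0$.

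For a prime $s\equiv1\pmod{4ML}$, put
\[G_s:=G|U(s)-G=\sum_{\substack{\gcd(xn,R)=1\\ s\nmid n}}sx\,\bigl(A(s^2x^2)-\delta\bigr)\psi(n)\,q^{xn}.\]
The order $x_s$ of $G_s$ modulo $\fl$ is the least $x\geq1$ prime to $R$ with $a(t[sx])\not\equiv\delta$. It is finite by Proposition \ref{one}, applied to $t[s]$ and the modulus $R$. We will show that
\begin{equation}\label{linear}
x_s\ll s.
\end{equation}
The argument uses the substitution $q\mapsto q^p$, in the spirit of Mahler's method and of zero estimates for the $j$-function \cite{Philibert}.

Fix a prime $p\neq\ell$. For a series $Z$ and a polynomial $\Phi(X_0,X_1,X_2)$, write $\Phi[Z]:=\Phi(Z(q),Z(q^p),Z(q^{p^2}))$. We first find a homogeneous $\Phi$ over $\cO$ with
\begin{equation}\label{mahler}
\Phi[G]\equiv0\qquad\text{and}\qquad(\partial\Phi/\partial X_0)[G]\not\equiv0.
\end{equation}
Any three meromorphic forms of the same weight satisfy a homogeneous relation. For $G(q)$, $G(q^p)$, $G(q^{p^2})$, we may take its coefficients in $\cO$ and not all in $\fl$. Let $v(q):=\overline G(q^p)/\overline G(q)$, where the bar denotes reduction. This series is nonconstant, and the relation shows that $v(q)$ and $v(q^p)$ are algebraically dependent over $\overline{\mathbb F}_\ell$.

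Write $v=v_0^{\ell^j}$ with $dv_0/dq\neq0$, and let $\Phi_0(v_0(q),v_0(q^p))=0$ be a relation of least degree. Differentiating it shows that if one partial derivative of $\Phi_0$ vanishes at this point, then both do. By minimality both would then be zero polynomials, making $\Phi_0$ an $\ell$th power, which is impossible. Raising to the power $\ell^j$ gives a relation $\Phi_1(v(q),v(q^p))=0$ at which neither partial derivative vanishes. Clearing denominators in $\Phi_1(X_1/X_0,X_2/X_1)$ and lifting the coefficients to $\cO$ gives \eqref{mahler}.

Let $e_0$ be the order of $(\partial\Phi/\partial X_0)[G]$ modulo $\fl$. With $T(s)$ the Hecke operator of weight $2$, put
\[Z_s:=G|T(s)-G=sG(q^s)+G_s(q).\]
Taylor's formula and homogeneity give
\[\Phi[Z_s]\equiv(\partial\Phi/\partial X_0)[sG(q^s)]\cdot G_s(q)+O(q^{2x_s}).\]
So either $x_s\leq e_0s$, or $\Phi[Z_s]$ has order exactly $e_0s+x_s$ modulo $\fl$.

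The weight and level of $\Phi[Z_s]$ do not depend on $s$. It is holomorphic at the cusps, and its poles have bounded order and lie over $O(s)$ singular moduli $j_1,j_2,\dots$. These are algebraic integers. Multiplying by a fixed power of $\prod_\nu(E_4^3-j_\nu\Delta)=1+O(q)$ therefore gives an integral holomorphic form of weight $O(s)$ with the same order modulo $\fl$. Sturm's theorem \cite{Sturm} bounds a finite order by $O(s)$, which proves \eqref{linear}.

Choose $K$ with $x_s\leq Ks$ for all $s$. The interval $(\frac12\sqrt{X/K},\sqrt{X/K}\,]$ contains $\gg\sqrt X/\log X$ primes $s\equiv1\pmod{4ML}$, and each gives an integer $sx_s\leq X$ counted in \eqref{count}. For large $X$, an integer up to $X$ has at most two prime factors in this interval. This proves Theorem \ref{dichotomy}(1), and with it Theorem \ref{mainthm}.

\subsection{Classes that are not polar}\label{nonpolar}
Suppose that $\pol(F_\cC)=0$, where $F_\cC$ is modular on $\Gamma_0(N_1)$ with character $\chi_1$, and put $P:=(N_1)_\ell$. The form $\Delta(\tau)^P/\Delta(P\tau)$ on $\Gamma_0(P)$ is congruent to $1$ and vanishes at the cusps $a/c$ with $P\nmid c$. As in \cite{Treneer}, we multiply $F_\cC$ by a large power of it. The product $F=\sum A(n)q^n\equiv F_\cC$ has some weight $\kappa$. It lies in the module $\mathcal W$ of integral forms $g\in M_\kappa^!(\Gamma_0(N_1),\chi_1)$ that are holomorphic at those cusps and have $\pol(g)=0$.

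The reduction $\overline{\mathcal W}$ has finite dimension over $\overline{\mathbb F}_\ell$, by Sturm's argument. Namely, let $g\in\mathcal W$ with $g\not\equiv0$. Multiply together the forms $g^4|\gamma$ for $\gamma\in\Gamma_1(N_1)\backslash\SL_2(\Z)$, each scaled to be integral and nonzero modulo $\fl$. By Theorem \ref{qexp}, no scaling is needed when $\gamma\in\Gamma_0(P)$. So every factor has nonnegative order modulo $\fl$. The product has level $1$ and fixed weight, so its order modulo $\fl$ is bounded, and hence so is that of $g$.

Let $p\nmid N_1$ be prime. The Hecke operator $\mathbf T=T(p^2)$ acts on coefficients by
\[A(n)\mapsto A(p^2n)+\epsilon(n)A(n)+\omega A(n/p^2),\]
where
\[\epsilon(n):=\chi_1(p)\leg{(-1)^{\kappa-1/2}n}{p}p^{\kappa-3/2},\qquad\omega:=\chi_1(p^2)p^{2\kappa-2}.\]
It is an $\cO$-linear combination of substitutions $\tau\mapsto\alpha\tau$ with $\det\alpha=p^2$. For these, the matrix $\gamma'$ in \eqref{move} lies in $\Gamma_0(P)$ exactly when $\gamma$ does. So $\mathbf T$ preserves $\mathcal W$.

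We now use the periodicity of the Hecke recursion, as in \cite{RaumI, RaumII}. Fix $n$ with $p^2\nmid n$, and define
\[g_{-1}:=\omega^{-1}\epsilon(n)F,\qquad g_0:=F,\qquad g_{j+1}:=\mathbf Tg_j-\omega g_{j-1}.\]
Induction on $j\geq0$, carried out for all $F$ at once, shows that the coefficient of $q^n$ in $g_j$ is $A(np^{2j})$. The map $(g,g')\mapsto(g',\mathbf Tg'-\omega g)$ is invertible on $\overline{\mathcal W}\times\overline{\mathcal W}$, so it has some finite order $h$. Therefore
\begin{equation}\label{period}
A(np^{2j})\equiv\omega^{-1}\epsilon(n)A(n)\qquad\text{for all $j\geq0$ with }j\equiv-1\pmod h.
\end{equation}

Fix such a $j$. Since $\epsilon(n)=0$ when $p\mid n$, we have $\ell\mid a(t)$ for all $t\in\cC$ such that $p^{2j+1}$ exactly divides $24t+B$. This set contains an arithmetic progression, and it is stable under $t\mapsto t[x]$ for $x$ prime to $6N\ell p$. This proves (2).

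For (3), take $n=24t_0+B$ and a prime $p\nmid nN_1$ with $pd\equiv1\pmod{24m}$. Then $\epsilon(n)$ is a unit. For $j\equiv-1\pmod{h\varphi(24m)}$, the integer $x=p^j$ is congruent to $d$ modulo $24m$, and \eqref{period} gives $\ell\nmid a(t_0[x])$. \qed

\section{Generalized Frobenius partitions}\label{gfp}

Let $c\phi_k(n)$ count the $k$-colored generalized Frobenius partitions of $n$. G. Andrews \cite[Theorem 5.2]{Andrews} showed that
\[f_k(\tau):=q^{-k/24}\sum_{n\geq0}c\phi_k(n)q^n=\frac{\Theta_k(\tau)}{\eta^k(\tau)},\]
where $\Theta_k$ is the theta series of the root lattice $A_{k-1}$, which has determinant $k$. Thus $f_k\in\mathcal S(-k,(k-1)/2,N,\chi_k)$, with $N=k$ for odd $k$ and $N=2k$ for even $k$ (see \cite[Section 4]{GJ}). Its weight is $-1/2$, so Theorem \ref{mainthm} applies with $t_0=0$ for every $k$ and $\ell$. When $\ell\nmid k$, Theorem \ref{dichotomy} lets us drop the conditions at all primes other than $\ell$.

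\begin{corollary}\label{cphi}
Let $\ell\nmid k$ be prime and let $24t>k$. If $\ell\geq5$, assume that $\leg{k(k-24t)}{\ell}=1$. Then for all $m$ and $\delta$,
\[c\phi_k\left(tx^2-k\frac{x^2-1}{24}\right)\not\equiv\delta\pmod\ell\]
for $\gg\sqrt X/\log X$ integers $x\leq X$ prime to $6m$.
\end{corollary}

\begin{proof}
Put $D:=24t-k$. In all cases we have $-D/k\in\Z_\ell^{\times2}$, and we must show that the class $\cC$ of $t$ is polar. Choose $W$ prime to $\ell$ such that $(24n-k)/D\in\Z_p^{\times2}$ whenever $n\equiv t\pmod W$ and $p\mid6k$, $p\neq\ell$. Let
\[P(\tau):=\sum_{n\equiv t\ (W)}c\phi_k(n)q^{24n-k}=\frac1W\sum_{j=0}^{W-1}e\left(\frac{-jD}{24W}\right)f_k\left(\frac{24W\tau+j}{W}\right).\]
Take $\gamma=\smat10c1$ with $c$ a large power of $\ell$. In \eqref{move} for the $j$th term, we have $g=24_\ell\gcd(j,W)$. No expansion of $f_k$ at a cusp has an exponent below $-k/24$. For $j=0$, the lower left entry of $\gamma'$ is prime to $N$, so the cusp is equivalent to $0$ and $f_k|\gamma'$ begins with a root of unity times $k^{-1/2}q^{-k/24}$. Hence $P|\gamma$ begins with a unit times $q^{-kv^2}$, where $v:=24_\ell/24\in\Z_\ell^\times$.

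Write $P=\sum_{r\bmod\ell^4}P_r$, where $P_r$ collects the exponents congruent to $r$. These forms are modular on some $\Gamma_1(N_2)$ with $4\mid N_2$. Put $y:=N_2/((N_2)_\ell\,\ell^4)$. Then
\[\gamma\begin{pmatrix}1&y\\0&1\end{pmatrix}=\begin{pmatrix}1&y\\0&1\end{pmatrix}\begin{pmatrix}1-cy+c^2y^2&-cy^2\\-c^2y&1+cy\end{pmatrix}\gamma,\]
and the middle matrix on the right lies in $\Gamma_1(N_2)$ when $c$ is large. So $\tau\mapsto\tau+y$ multiplies $P_r|\gamma$ by $\pm e(ry)$, and all exponents of $P_r|\gamma$ lie in $r+\ell^3\Z_\ell$.

It follows that only the $P_r$ with $r/D\in\Z_\ell^{\times2}$ contribute to the leading term of $P|\gamma$. Their sum is
\[\frac1W\sum_{j=0}^{W-1}e\left(\frac{-jD}{24W}\right)F_\cC\left(\tau+\frac j{24W}\right),\]
so this form has a pole modulo $\fl$. By Lemma \ref{keep}(1), so does $F_\cC$.
\end{proof}

\begin{example}
The conclusion holds for $c\phi_3$ modulo $2$ and for $c\phi_2$ modulo $3$, for every $t\geq1$. For $c\phi_3$ modulo $5$, it holds for every positive $t\equiv0,4\pmod5$.
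\end{example}

\section{Mock theta functions}\label{mock}

Consider Ramanujan's functions
\[f(q)=\sum_{n\geq0}\frac{q^{n^2}}{(-q;q)_n^2}=\sum a_f(n)q^n,\qquad
\omega(q)=\sum_{n\geq0}\frac{q^{2n^2+2n}}{(q;q^2)_{n+1}^2}=\sum a_\omega(n)q^n.\]
Ahlgren and B. Kim \cite[Theorems 1.1 and 1.2]{AK} proved that neither $a_f$ nor $a_\omega$ vanishes modulo $3$ on an arithmetic progression. For $\ell\geq5$, N. Andersen \cite[Theorems 1.1 and 1.3]{Andersen} proved the same modulo $\ell$ for the progressions $mn+t$ with $\leg{1-24t}\ell=1$ and $\leg{-3t-2}\ell=1$, respectively. Theorem \ref{dichotomy} turns these linear results into quadratic ones.

\begin{corollary}\label{mockcor}
Let $\ell$ be prime, $m\in\Z^+$ and $\delta\in\Z$. Each of the following holds for $\gg\sqrt X/\log X$ integers $x\leq X$ prime to $6m$.
\begin{enumerate}[\upshape(1)]
\item $a_f\bigl(tx^2-(x^2-1)/24\bigr)\not\equiv\delta\pmod\ell$, if $t\geq1$ and either $\ell\leq3$ or $\leg{1-24t}{\ell}=1$.
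\item $a_\omega\bigl(tx^2+2(x^2-1)/3\bigr)\not\equiv\delta\pmod\ell$, if $t\geq0$ and either $\ell=3$, or $\ell\geq5$ and $\leg{-3t-2}{\ell}=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The case $\ell=2$ of (1) is Example \ref{partitions}, because $a_f(n)\equiv p(n)\pmod2$. So let $\ell$ be odd. Take $F=q^{-1}f(q^{24})$ and $D=24t-1$ in case (1), and $F=q^2\omega(q^3)$ and $D=3t+2$ in case (2). Then $F$ is the holomorphic part of a harmonic Maass form of weight $1/2$ on some $\Gamma_0(N_0)$ with character, whose nonholomorphic part is supported on exponents $-n^2$ \cite{Zwegers, BO, GP}.

Choose an odd prime $p$ with $\leg{-D}p=-1$, and let $S$ be the set of primes dividing $6N_0\ell p$. The operations that define $F^{S,D}$ annihilate the nonholomorphic part. Hence $F^{S,D}\in\mathcal S(0,1/2,N,\chi)$ for some $\chi$ and some $N$ whose set of prime factors is $S$. If the class of $D$ were not polar for this form, Theorem \ref{dichotomy}(2) would give a congruence on an arithmetic progression inside that class. This contradicts the results just quoted, so Theorem \ref{dichotomy}(1) applies.
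\end{proof}

\section{Concluding remarks}\label{conc}

One would like to restrict $x$ in Theorem \ref{mainthm} to a single residue class $d$ modulo $24m$. That would place every index found in one prescribed progression \eqref{GJrel}. Theorem \ref{dichotomy}(3) does this for classes that are not polar, but we have not proved it for polar classes. The obstacle is the divisor sum in \eqref{Hbeta}: a congruence condition on $xn$ imposes none on $x$.

For $\ell=2$, the bound \eqref{count} says that both residues occur often. For odd $\ell$ it shows only that at least two residues do. In particular, it does not show that $3\mid p(n)$ infinitely often. We have also not tracked the dependence on $t$, so we do not recover the explicit bounds of \cite{OS} for the first odd and even values of $p((Dx^2+1)/24)$.

\end{document}
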